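\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Rsec}{\mathcal{R}}
\newcommand{\Do}{\mathsf{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Maximal $L^p$-regularity and unconditional basic sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By theorems of Baillon and Guerre-Delabri\`ere, an unbounded operator can have maximal regularity for the supremum norm or the $L^1$-norm in time only if the underlying Banach space contains $c_0$ or $\ell^1$, respectively. Here, the corresponding problem for $1<p<\infty$ is solved. A Banach space has a subspace carrying an unbounded operator with maximal $L^p$-regularity if and only if it contains an unconditional basic sequence which satisfies Stein's inequality. In particular, on hereditarily indecomposable spaces only bounded operators have maximal regularity. Moreover, a uniformly convex space with an unconditional basis, of type $2$ and cotype $2+\varepsilon$, is constructed on which every unbounded operator fails maximal regularity. On reflexive spaces, maximal regularity of an operator with compact resolvent is shown to yield an unconditional Littlewood--Paley decomposition.
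\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $A$ be a closed and densely defined operator in a complex Banach space $X$, and consider for $\tau\in(0,\infty)$ the evolution equation
\begin{equation}\label{eq:CP}
\left\{
\begin{aligned}
u'(t)+Au(t)&=f(t),\qquad t\in(0,\tau),\\
u(0)&=0.
\end{aligned}
\right.
\end{equation}
The operator $A$ has \emph{maximal $L^p$-regularity} if for each $f\in L^p(0,\tau;X)$ there is a unique solution with $u',Au\in L^p(0,\tau;X)$. Bounded operators have this property for trivial reasons. The question treated in this article is what the existence of an \emph{unbounded} operator with this property says about $X$.

At the ends of the scale the answer is classical. Baillon \cite{Bai} proved that an unbounded generator can have maximal regularity in the space of continuous functions only if $X$ contains $c_0$. Guerre-Delabri\`ere \cite{GD} proved that for $p=1$ the space has to contain a complemented copy of $\ell^1$.

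For $1<p<\infty$ the theory starts instead from an assumption on the space. If $X$ is a UMD space, then maximal regularity follows from a bounded $H^\infty$-calculus of angle less than $\pi/2$ by the Dore--Venni theorem \cite{DV}, and by Weis' theorem \cite{Weis} it is equivalent, up to a shift, to $\Rsec$-sectoriality of angle less than $\pi/2$. However, unbounded operators with maximal regularity exist on many other spaces as well, for instance on $L^1(0,1)$ and $C[0,1]$. To the best of our knowledge, the only restriction known so far is that $X$ has to carry an unbounded generator of an analytic semigroup, and this holds whenever $X$ has a Schauder basis.

\subsection{An example}
Let $(x_j)_{j\ge1}$ be a Schauder basis of a Banach space $Y$. The diagonal operator given by $Ax_j=2^jx_j$ is sectorial of angle $0$, see e.g.\ \cite[Section 3]{Fac}. For $f=\sum_j\varphi_jx_j$ the solution of \eqref{eq:CP} satisfies
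\begin{equation}\label{eq:diag}
Au(t)=\sum_j\Big(\int_0^t2^je^{-2^j(t-s)}\varphi_j(s)\,\dd s\Big)x_j ,
\end{equation}
so that the $j$-th coefficient is averaged over times of order $2^{-j}$. Let $\E_j$ denote averaging over the dyadic intervals of length $2^{-j}$. Then the dyadic model of the maximal regularity estimate is \emph{Stein's inequality}
\begin{equation}\label{eq:S}\tag{$\mathrm{S}_p$}
\Big\|\sum_{j=1}^n(\E_j\varphi_j)x_j\Big\|_{L^p(0,1;Y)}\le C\Big\|\sum_{j=1}^n\varphi_jx_j\Big\|_{L^p(0,1;Y)},
\end{equation}
with $C$ independent of $n\in\N$ and $\varphi_j\in L^p(0,1)$. For an unconditional basis, \eqref{eq:S} implies that this operator has maximal $L^p$-regularity.

\subsection{An $L^p$-version of Baillon's theorem}
Our first result says that an example of this kind is always present. If some unbounded operator on $X$ has maximal $L^p$-regularity, then $X$ contains an unconditional basic sequence satisfying \eqref{eq:S}, see Theorem~\ref{t:main}. No assumption is made on $X$ or on the spectrum of the operator. For $p=1$ and $p=\infty$ such a sequence spans $\ell^1$ and $c_0$, respectively, so that the two classical spaces appear as the limiting cases of one condition.

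If $X$ is reflexive and the operator has compact resolvent, then the conclusion concerns the whole space. There are times $t_k\downarrow0$ such that
\begin{equation}\label{eq:LP}
x=e^{-t_1A}x+\sum_{k\ge1}\big(e^{-t_{k+1}A}-e^{-t_kA}\big)x
\end{equation}
converges unconditionally for all $x\in X$, and $X$ embeds into a space with an unconditional basis, see Theorem~\ref{t:compact}.

Both proofs have two steps. First, testing \eqref{eq:CP} with Walsh functions turns maximal regularity into a martingale inequality with operator coefficients. Second, a Bellman function for this inequality is used to select the unconditional subsequence.

\subsection{Spaces without maximal regularity}
It follows that on the hereditarily indecomposable spaces of Gowers and Maurey \cite{GM} and of Ferenczi \cite{Fer} only bounded operators have maximal regularity. Stein's inequality is a second obstruction, and it occurs even in Banach lattices close to Hilbert space. In Theorem~\ref{t:lattice} we construct for each $\varepsilon>0$ a uniformly convex space with an unconditional basis, of type $2$ and cotype $2+\varepsilon$, no subspace of which carries an unbounded operator with maximal regularity. On this space the operator from the example above is $\Rsec$-sectorial and has a bounded $H^\infty$-calculus, both of angle $0$. Nevertheless, the conclusion of the theorems of Dore--Venni and Weis fails there for every unbounded operator.

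\subsection{Literature on maximal regularity and Banach space geometry}
The endpoint theorems have been refined by Jacob, Schwenninger and Wintermayr \cite{JSW} and by Preu{\ss}ler and Schwenninger \cite{PS}. For $1<p<\infty$ the known negative results concern particular operators or classes of operators, see \cite{CL,LM} and the survey \cite{Fac}. Kalton and Lancien \cite{KL1} showed that on each non-Hilbertian space with an unconditional basis \emph{some} sectorial operator of angle less than $\pi/2$ fails maximal regularity. Hoffmann, Kalton and Kucherenko \cite{HKK} excluded $\Rsec$-bounded semigroups of weakly compact operators on spaces such as $L^1(0,1)$ and $C[0,1]$. Recently, Lorist, van Neerven, Veraar and Weis \cite{LNVW} studied multiplication operators on Banach function spaces and gave examples, outside the UMD class, which are $\Rsec$-sectorial of angle less than $\pi/2$ without having maximal regularity.

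On the geometric side, the closest result is due to Huang and Zhu \cite{HZ}, who proved that every normalized weakly null sequence in a UMD space has an unconditional subsequence. In our setting the space need not be UMD, and the only available estimate comes from a single operator.

Several of our tools have predecessors. The separation of frequencies in Proposition~\ref{p:transfer} follows Bourgain's transference method \cite{Bou}. Functions defined by optimizing over martingales go back to Burkholder \cite{Bur}, and a version for weakly null martingale trees, with a similar gluing argument, was used by Kalton and Lancien in \cite{KL2}. The construction in Section~\ref{sec:lattice} uses implicitly defined norms, $\ell^1$-averages and rapidly increasing sequences as in \cite{Sch,GM}, and a convexification as in \cite{FJ}. Odell and Schlumprecht \cite[Theorem 2.1]{OS} constructed a space in which every finite unconditional basis is block finitely represented in every block sequence. Such a space cannot have finite cotype. We keep a lower estimate, and we reproduce instead the iterated $\ell^a(\ell^b)$-spaces whose Stein constants were estimated by Qiu \cite{Qiu}.

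Section~\ref{sec:prelim} fixes the notation, and the two martingale tools are developed in Section~\ref{sec:mult}. The main results are stated and proved in Sections~\ref{sec:main} and \ref{sec:lattice}, and Section~\ref{sec:appl} collects applications.

\section{Maximal regularity, basic sequences and Stein's inequality}\label{sec:prelim}

\subsection{Notation}
Banach spaces are complex, subspaces are closed, and operators are closed and densely defined. The closed unit ball of $X$ is $B_X$, and $p'$ is the conjugate exponent of $p$. For $\Rsec$-boundedness, $\Rsec$-sectoriality and the $H^\infty$-calculus we refer to \cite[Chapters 8 and 10]{HNVW2}.

We identify $\T=\R/\Z$ with $[0,1)$ and write $r_j(t)=\operatorname{sign}\sin(2^j\pi t)$, $j\ge1$, for the Rademacher functions. Thus $\E_j$ is the conditional expectation given $r_1,\dots,r_j$, and $\E_0$ is the integral. We set $d_j=\E_j-\E_{j-1}$. A function is called \emph{dyadic} if it depends only on finitely many $r_j$.

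\subsection{The periodic solution operator}
Let $A$ have maximal $L^p$-regularity for some $p\in[1,\infty]$. Then $-A$ generates an analytic semigroup, and maximal regularity is independent of $\tau$ and invariant under adding a scalar to $A$, see \cite{Dore} and \cite[Section 17.2]{HNVW3}. After a shift we may therefore assume that
\begin{equation}\label{eq:stable}
\|e^{-tA}\|+t\|Ae^{-tA}\|\lesssim e^{-t}\qquad\text{for }t>0.
\end{equation}
If $1<p<\infty$, then such an $A$ is $\Rsec$-sectorial of angle less than $\pi/2$, without any condition on $X$, see \cite{CP} and \cite[Section 17.3]{HNVW3}.

For $f\in L^p(\T;X)$ let $u(t)=\int_0^\infty e^{-sA}f(t-s)\,\dd s$. For $t\in(1,2)$ this is the sum of $e^{-tA}u(0)$ and the solution of \eqref{eq:CP}. Hence $\M f=f-Au$ defines a bounded operator $\M$ on $L^p(\T;X)$. It multiplies the $m$-th Fourier coefficient by
\[
M(m)=2\pi im(2\pi im+A)^{-1},\qquad m\in\Z.
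\]
These operators are uniformly bounded, $M(0)=0$, and by the resolvent identity
\begin{equation}\label{eq:slow}
\lim_{|m|\to\infty}\|M(m+l)-M(m)\|=0\qquad\text{for each }l\in\Z.
\end{equation}

\subsection{Basic sequences}
We use the terminology of \cite{LT1}. The partial sum projections of a basic sequence $(x_j)$ on its closed span are denoted by $P_k$, with $P_0=0$. A \emph{block} is a non-zero finite linear combination of the $x_j$, and $y<z$ means that all indices used by $y$ precede those used by $z$. A basic sequence is unconditional if and only if the coordinate projections onto finite sets are uniformly bounded.

Inequality \eqref{eq:S} passes to equivalent basic sequences. The case $R=1$ of the next lemma shows that it also passes to block sequences, and in particular to subsequences.

\begin{lemma}[Stein's inequality for blocks]\label{l:blocks}
Let $(x_j)$ satisfy \eqref{eq:S} with constant $C$. Let $R\in\N$, and let $y_1<\dots<y_m$ be blocks of the subsequence $(x_{Rj})_{j\ge1}$. Then
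\[
\Big\|\sum_{l=1}^m(\E_{Rl}\varphi_l)y_l\Big\|_{L^p}\le C\Big\|\sum_{l=1}^m\varphi_ly_l\Big\|_{L^p}\qquad\text{for all }\varphi_l\in L^p(\T).
\]
\end{lemma}

\begin{proof}
Replacing $\varphi_l$ by $\E_{Rm}\varphi_l$, we may assume that the $\varphi_l$ depend only on $r_1,\dots,r_{Rm}$. Let $j_l$ be the first index of $(x_j)$ used by $y_l$. For each $l$, substitute the variables $r_{j_l-R+1},\dots,r_{j_l}$ for $r_{R(l-1)+1},\dots,r_{Rl}$. This preserves joint distributions. If $y_l$ uses the index $j$, then $j\ge j_l$, and $j\le j_{l+1}-R$ in case $l<m$. So $\E_j$ conditions on exactly the first $l$ groups of variables, and the claim follows from \eqref{eq:S}.
\end{proof}

\section{Martingale multipliers}\label{sec:mult}

A sequence $(T_k)_{k\ge1}$ of bounded operators from $Y$ to $X$ is called an \emph{$L^p$-martingale multiplier} with bound $K$ if
\[
\Big\|\sum_{k\ge1}T_kd_kf\Big\|_{L^p(\T;X)}\le K\|f\|_{L^p(\T;Y)}\qquad\text{for all dyadic }f\colon\T\to Y.
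\]
Every subsequence is again a multiplier with bound $K$, as one sees by letting $f$ depend only on the corresponding $r_k$. The property is also stable under perturbations with summable norms. For a basis $(x_j)$ and a dyadic $f=\sum_j\varphi_jx_j$ one has
\begin{equation}\label{eq:SteinMult}
\sum_{k\ge1}P_{k-1}d_kf=f-\sum_j(\E_j\varphi_j)x_j .
\end{equation}
Hence \eqref{eq:S} holds if and only if $(P_{k-1})_{k\ge1}$ is an $L^p$-martingale multiplier.

\subsection{From maximal regularity to martingales}
Throughout this subsection $A$ has maximal $L^p$-regularity and satisfies \eqref{eq:stable}. For scalar $u,v\in L^2(\T)$ set
\begin{equation}\label{eq:pair}
[u,v]=\sum_{m\in\Z}\widehat u(m)\overline{\widehat v(m)}M(m),\qquad\text{so that}\quad\|[u,v]\|\lesssim\|u\|_{L^2}\|v\|_{L^2}.
\end{equation}
If $u,v$ are real and bounded, then Fej\'er's theorem gives $[u,v]x=\int_\T\M(ux)\,v\,\dd t$ for $x\in X$. The relevant operators are
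\begin{equation}\label{eq:Sj}
S_j=[r_j,r_j]=\sum_{m\in\Z\text{ odd}}\frac{4}{\pi^2m^2}M(2^{j-1}m),\qquad j\ge1.
\end{equation}

\begin{lemma}[Properties of $S_j$]\label{l:Sj}\leavevmode
\begin{enumerate}[{\rm(a)}]
\item $S_j\to I$ strongly. If $X$ is reflexive, then also $S_j^*\to I$ strongly.
\item If $(y_n)$ is bounded and $A^{-1}y_n\to0$, then $S_jy_n\to0$ for each $j$. If $A^{-1}$ is compact, then so is $S_j$.
\item $S_j=\psi(2^{-j-1}A)$, where $\psi(z)=z^{-1}\tanh z$.
\end{enumerate}
\end{lemma}

\begin{proof}
The coefficients in \eqref{eq:Sj} are positive with sum $1$, so it suffices to check (a) and (b) for the operators $M(m)$. For $x\in\Do(A)$ one has $x-M(m)x=(2\pi im+A)^{-1}Ax\to0$ as $|m|\to\infty$. This gives (a), since $A^*$ is densely defined if $X$ is reflexive. Part (b) holds because $M(m)$ is the product of a bounded operator and $A^{-1}$. Combining the terms $\pm m$ gives
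\[
S_j=\sum_{m\ge1\text{ odd}}8(\pi^2m^2+4^{-j}A^2)^{-1},
\]
and (c) follows from the partial fraction expansion of $\tanh$.
\end{proof}

\begin{proposition}[Transference]\label{p:transfer}
Every subsequence of $(S_j)$ has a further subsequence which is an $L^p$-martingale multiplier.
\end{proposition}

\begin{proof}
\emph{Step 1: For fixed $u,v\in L^\infty(\T)$ one has, as $j\to\infty$,}
\begin{equation}\label{eq:separate}
\|[ur_j,v]\|+\|[u,vr_j]\|+\Big\|[ur_j,vr_j]-\Big(\int_\T u\overline v\Big)S_j\Big\|\to0.
\end{equation}
Let $\chi$ be a trigonometric polynomial with mean zero and $\chi_j=\chi(2^{j-1}\cdot)$. For a trigonometric polynomial $\tilde u$ one has
\[
\|ur_j-\tilde u\chi_j\|_{L^2}\le\|u-\tilde u\|_{L^2}+\|\tilde u\|_{L^\infty}\|r_1-\chi\|_{L^2}
\]
for all $j$. By \eqref{eq:pair} we may thus assume that $u,v$ are trigonometric polynomials, and replace $r_j$ by $\chi_j$ and $S_j$ by $[\chi_j,\chi_j]$. For large $j$ the first two terms in \eqref{eq:separate} then vanish, and the third is the norm of the finite sum
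\[
\sum_{l}\sum_{m\ne0}\widehat u(l)\overline{\widehat v(l)}\,|\widehat\chi(m)|^2\big(M(2^{j-1}m+l)-M(2^{j-1}m)\big).
\]
This tends to zero by \eqref{eq:slow}.

\emph{Step 2: Choice of the subsequence.} Write $w_\alpha=\prod_{k\in\alpha}r_{j_k}$ for finite $\alpha\subseteq\N$. By \eqref{eq:separate} one can choose $j_1<j_2<\dots$ inductively from the given indices such that
\[
\|[w_\alpha,w_\beta]-\delta_{\alpha,\beta}S_{j_n}\|\le8^{-n}\qquad\text{whenever }\max(\alpha\cup\beta)=n.
\]
There are at most $4^n$ such pairs, and $[w_\emptyset,w_\emptyset]=M(0)=0$. Let $f=\sum_\alpha w_\alpha f_\alpha$ and $g=\sum_\beta w_\beta g_\beta$ be finite sums with $f_\alpha\in X$ and $g_\beta\in X^*$. Since $\|f_\alpha\|\le\|f\|_{L^p}$ and $\|g_\beta\|\le\|g\|_{L^{p'}}$, we obtain
\[
\Big|\int_\T\langle\M f,g\rangle-\sum_{n\ge1}\sum_{\max\alpha=n}\langle S_{j_n}f_\alpha,g_\alpha\rangle\Big|\le\|f\|_{L^p}\|g\|_{L^{p'}}.
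\]
After renaming $r_{j_n}$ as $r_n$, the double sum equals $\int_\T\langle\sum_nS_{j_n}d_nf,g\rangle$. Taking the supremum over $g$ shows that $(S_{j_n})$ is a multiplier with bound $\|\M\|+1$.
\end{proof}

\subsection{A Bellman function}
Let $(T_k)$ be a sequence of compact operators on a Banach space $Y$. We equip $Y\times Y^*$ with the product of the weak and the weak$^*$ topology, and we set
\[
\Omega=B_Y\times B_{Y^*},\qquad Q_{a,b}(y,y^*)=\Re\langle(T_b-T_a)y,y^*\rangle\quad\text{for }a<b.
\]
Since $T_b-T_a$ is compact, $Q_{a,b}$ is continuous on bounded sets.

\begin{proposition}[Bellman function]\label{p:bellman}
Suppose that $(T_k)$ is an $L^p$-martingale multiplier with bound $K$. Then there is a function $U\colon\Omega\to[0,4K]$ such that
\begin{equation}\label{eq:bellman}
\limsup_{i\to\infty}\big(U(\omega_i)+Q_{a_i,b_i}(\omega_i-\omega)^+\big)\le U(\omega)
\end{equation}
whenever $\omega_i\to\omega$ in $\Omega$ and $b_i>a_i\to\infty$.
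\end{proposition}

\begin{proof}
By an \emph{$n$-strategy} we mean a function $F\colon\T\to\Omega$ of $r_1,\dots,r_N$, for some $N\ge0$, together with integers $n<a_1<b_1<a_2<\dots<b_N$. Its \emph{mean} is $\int_\T F$, and its \emph{value} is
\[
2\sum_{k=1}^N\int_\T Q_{a_k,b_k}(d_kF)=2\Re\int_\T\Big\langle\sum_{k=1}^N(T_{b_k}-T_{a_k})d_kf,g\Big\rangle,\qquad F=(f,g).
\]
The value is at most $4K$, and constant functions have value $0$. For non-empty $W\subseteq\Omega$ let $v(W,n)$ be the supremum of the values of all $n$-strategies with mean in $W$. Define
\[
U(\omega)=\inf\{v(W,n)\colon n\in\N,\ W\text{ a convex open neighbourhood of }\omega\text{ in }\Omega\}.
\]
Then $0\le U\le4K$, and $U$ is upper semicontinuous. It remains to prove \eqref{eq:bellman} without the positive part.

Fix such $W$ and $n$, and let $\delta>0$. Take $i$ so large that $\omega_i\in W$ and $a_i>n$, and write $Q=Q_{a_i,b_i}$. By continuity, there are neighbourhoods $W'\subseteq W$ of $\omega_i$ and $W''\subseteq W$ of $\omega$ with $Q(\omega'-\omega'')\ge Q(\omega_i-\omega)-\delta$ on $W'\times W''$. First choose a $b_i$-strategy $F'$, with $N'$ steps, mean $\omega'\in W'$ and value at least $U(\omega_i)-\delta$. Let $m$ exceed $b_i$ and all integers of this strategy. Then choose an $m$-strategy $F''$ with mean $\omega''\in W''$ and value at least $U(\omega)-\delta$. Set
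\[
F=\one_{\{r_1=1\}}F'(r_2,\dots,r_{N'+1})+\one_{\{r_1=-1\}}F''(r_{N'+2},r_{N'+3},\dots),
\]
and use the integers $a_i,b_i$, followed by those of $F'$ and then by those of $F''$. This is an $n$-strategy with mean $(\omega'+\omega'')/2\in W$. Its first difference is $r_1(\omega'-\omega'')/2$, and the remaining ones are those of $F'$ and $F''$, each on an independent set of measure $1/2$. Therefore
\[
v(W,n)\ge\tfrac12\big(Q_{a_i,b_i}(\omega_i-\omega)+U(\omega_i)+U(\omega)-3\delta\big).
\]
The claim follows by taking the upper limit in $i$ and then the infimum over $W$, $n$ and $\delta$.
\end{proof}

\section{Unconditionality from maximal regularity}\label{sec:main}

We first state the results of this section. They are proved in Subsections~\ref{ss:proofmain} and \ref{ss:proofcompact}.

\begin{theorem}[$L^p$-version of Baillon's theorem]\label{t:main}
Let $X$ be a Banach space and $p\in[1,\infty)$. The following are equivalent:
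\begin{enumerate}[{\rm(1)}]
\item Some subspace of $X$ carries an unbounded operator with maximal $L^p$-regularity.
\item $X$ contains an unconditional basic sequence satisfying \eqref{eq:S}.
\item Some infinite-dimensional subspace of $X$ carries an operator with maximal $L^p$-regularity, compact resolvent and a bounded $H^\infty$-calculus of angle $0$.
\end{enumerate}
\end{theorem}

The sequence in (2) can be located more precisely.

\begin{proposition}[Unconditional subsequences]\label{p:subseq}
Let $A$ have maximal $L^p$-regularity on $X$, and let $(y_n)$ be a normalized weakly null sequence with $(\lambda-A)^{-1}y_n\to0$ for some $\lambda$ in the resolvent set. Then $(y_n)$ has an unconditional basic subsequence satisfying \eqref{eq:S}.
\end{proposition}

\begin{remark}[The role of subspaces]
Condition (2) does not imply that $X$ itself carries an unbounded operator with maximal regularity. Indeed, $\ell^\infty$ contains $\ell^p$, but every generator of a $C_0$-semigroup on $\ell^\infty$ is bounded \cite{Lotz}. If the sequence in (2) spans a complemented subspace, then the operator constructed below extends by zero to an operator on $X$ with maximal regularity.
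\end{remark}

\begin{theorem}[Littlewood--Paley decomposition]\label{t:compact}
Let $X$ be reflexive and $p\in(1,\infty)$. Let $A$ have compact resolvent and maximal $L^p$-regularity on $X$. Then every null sequence of positive numbers has a subsequence $(t_k)$ such that \eqref{eq:LP} converges unconditionally for all $x\in X$. Moreover, $X$ is isomorphic to a subspace of a Banach space with an unconditional basis.
\end{theorem}

\begin{remark}[Necessity of a subsequence]
No sequence of times works for all operators, even on Hilbert space, where every negative generator of an analytic semigroup has maximal regularity. Given $t_k\downarrow0$, pick a rapidly decreasing subsequence $(s_k)$ and a conditional basis $(x_k)$, and set $Ax_k=(s_ks_{k+1})^{-1/2}x_k$. Then $\sum_k\|e^{-s_kA}-P_{k-1}\|<\infty$, so that \eqref{eq:LP} cannot converge unconditionally for all $x$.
\end{remark}

\subsection{Proofs of Theorem~\ref{t:main} and Proposition~\ref{p:subseq}}\label{ss:proofmain}
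Stein's inequality and unconditionality are obtained in two separate lemmas.

\begin{lemma}\label{l:getStein}
Let $A$ have maximal $L^p$-regularity and satisfy \eqref{eq:stable}. Then every normalized basic sequence $(y_n)$ with $A^{-1}y_n\to0$ has a subsequence satisfying \eqref{eq:S}.
\end{lemma}

\begin{proof}
By Proposition~\ref{p:transfer}, some subsequence of $(S_j)$ is a martingale multiplier. Using Lemma~\ref{l:Sj}(a) and (b) alternately, choose $T_1,x_1,T_2,x_2,\dots$, where $(T_k)$ is a subsequence of this multiplier and $(x_j)$ is a subsequence of $(y_n)$, such that
\[
\|T_kx_j-x_j\|\le2^{-j-k}\ \text{ for }j<k,\qquad\|T_kx_j\|\le2^{-j-k}\ \text{ for }j\ge k.
\]
The coefficient functionals of $(x_j)$ are uniformly bounded on its closed span $Y$. Hence $\|T_ky-P_{k-1}y\|\lesssim2^{-k}\|y\|$ for $y\in Y$. So $(P_{k-1})$ is a martingale multiplier on $Y$, and \eqref{eq:S} follows from \eqref{eq:SteinMult}.
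\end{proof}

\begin{lemma}\label{l:getUnc}
Every normalized weakly null basic sequence $(x_j)$ satisfying \eqref{eq:S} has an unconditional subsequence.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{p:bellman} to $T_k=P_{k-1}$ on the closed span $Y$ of $(x_j)$. Set $C=4K+1$ and $Q_j=Q_{j,j+1}$, so that $Q_j(y,y^*)=\Re\langle(P_j-P_{j-1})y,y^*\rangle$. We construct $l_1<l_2<\dots$ such that, with $Y_k=\operatorname{span}\{x_{l_1},\dots,x_{l_k}\}$ and $V_k=\sum_{i\le k}Q_{l_i}^+$,
\begin{equation}\label{eq:induct}
V_k+U<C\qquad\text{on }B_{Y_k}\times B_{Y^*}.
\end{equation}
This holds for $k=0$, where $l_0=0$. Assume that it holds for $k$, and that no $j>l_k$ can serve as $l_{k+1}$. Then for each $j>l_k$ there is a point $\omega_j=(y_j+\alpha_jx_j,y_j^*)\in\Omega$ with $y_j\in Y_k$ and
\[
V_k(\omega_j)+Q_j(\omega_j)^++U(\omega_j)\ge C.
\]
The sequences $(y_j)$ and $(\alpha_j)$ are bounded, and $Y$ is separable. Along a subsequence we thus have $y_j\to y$ in norm and $y_j^*\to y^*$ weak$^*$. Since $(x_j)$ is weakly null, $\omega_j\to\omega=(y,y^*)\in B_{Y_k}\times B_{Y^*}$, and
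\[
Q_j(\omega_j)-Q_j(\omega_j-\omega)=\Re\big(\alpha_j\langle x_j,y^*\rangle\big)\to0.
\]
Now \eqref{eq:bellman} and the continuity of $V_k$ give $V_k(\omega)+U(\omega)\ge C$, which contradicts \eqref{eq:induct}. This completes the construction.

Since $U\ge0$, it follows for all $y\in B_{Y_k}$ and $J\subseteq\{l_1,\dots,l_k\}$ that
\[
\Big\|\sum_{j\in J}(P_j-P_{j-1})y\Big\|=\sup_{y^*\in B_{Y^*}}\sum_{j\in J}Q_j(y,y^*)\le C.
\]
Hence $(x_{l_k})$ is unconditional.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:subseq}]
The assumption does not depend on $\lambda$. After a shift we may assume \eqref{eq:stable} and $A^{-1}y_n\to0$. By the Bessaga--Pe{\l}czy\'nski selection principle $(y_n)$ has a basic subsequence. Now apply Lemmas~\ref{l:getStein}, \ref{l:getUnc} and \ref{l:blocks}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
(1)$\Rightarrow$(2): We may assume that the operator $A$ acts in $X$ and satisfies \eqref{eq:stable}. As $A$ is unbounded, there are unit vectors $y_n$ with $A^{-1}y_n\to0$. By Rosenthal's theorem, see \cite[Theorem 2.e.5]{LT1} and \cite{Dor} for complex scalars, we may assume that $(y_n)$ is equivalent to the basis of $\ell^1$ or weakly Cauchy. In the first case Lemma~\ref{l:getStein} gives (2). In the second case, note that $(y_n)$ has no norm convergent subsequence, because $A^{-1}$ is injective. So we may assume that $\inf_{m\ne n}\|y_m-y_n\|>0$. Then Proposition~\ref{p:subseq} applies to the normalized differences $y_{2n}-y_{2n-1}$.

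(2)$\Rightarrow$(3): Let $Y$ be the closed span of the sequence $(x_j)$, renormed such that $\|\sum_ja_jx_j\|$ is an increasing function of the $|a_j|$. Let $C$ be the constant in \eqref{eq:S} for this norm. The diagonal operator $Ax_j=2^jx_j$ with its maximal domain has compact resolvent, and by unconditionality it has a bounded $H^\infty$-calculus of angle $0$.

To prove maximal regularity we use the usual averaging over dyadic grids. Summing over unit intervals shows that \eqref{eq:S} holds in $L^p(\R;Y)$. Conjugate this inequality with the translations by $s\in[0,1)$ and average over $s$. Then conjugate with the dilation by $h>0$. It follows that \eqref{eq:S} remains true, with the same constant, if $\E_j$ is replaced by the convolution with
\[
\Lambda_{j,h}(t)=2^jh^{-2}(h-2^j|t|)^+.
\]
Moreover,
\[
2^je^{-2^j|t|}=\int_0^\infty\Lambda_{j,h}(t)\,h^2e^{-h}\,\dd h\qquad\text{and}\qquad\int_0^\infty h^2e^{-h}\,\dd h=2.
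\]
Let $f=\sum_{j\le n}\varphi_jx_j$ be extended by zero to $\R$. Applying the above to the functions $|\varphi_j|$, we obtain from \eqref{eq:diag} that $\|Au\|_{L^p}\le2C\|f\|_{L^p}$. Such $f$ are dense in $L^p(0,\tau;Y)$ and $A$ is closed, so $A$ has maximal $L^p$-regularity.

(3)$\Rightarrow$(1): An operator with compact resolvent on an infinite-dimensional space is unbounded.
\end{proof}

\subsection{Proof of Theorem~\ref{t:compact}}\label{ss:proofcompact}
We say that a sequence of operators $(D_k)$ has \emph{bounded subsums} if $\sup_J\|\sum_{k\in J}D_k\|<\infty$, where $J$ runs through the finite sets of indices.

\begin{proof}[Proof of Theorem~\ref{t:compact}]
We may assume that the given sequence satisfies $t_1<1/2$ and $t_{k+1}\le4^{-k}t_k$. This is inherited by subsequences. A shift of $A$ changes $e^{-t_kA}$ by $O(t_k)$ in norm, so we may also assume \eqref{eq:stable}. Define $j_k$ by $2^{-j_k-1}\le t_k<2^{-j_k}$ and set $T_k=S_{j_k}$. By Proposition~\ref{p:transfer} we may assume that $(T_k)$ is a martingale multiplier. By Lemma~\ref{l:Sj} it consists of compact operators. Let $U$ be as in Proposition~\ref{p:bellman} with $Y=X$, and set $C=4K+1$. Since $A^{-1}$ is compact with dense range, $X$ is separable. Hence $\Omega$ is compact and metrizable.

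\emph{Step 1: Along a subsequence, $(T_{k+1}-T_k)$ has bounded subsums.}
Call a continuous function $V\colon\Omega\to\R$ \emph{admissible} if $V+U<C$ on $\Omega$. We claim that for each admissible $V$ there is an $n(V)$ such that $V+Q_{a,b}$ is admissible for all $b>a\ge n(V)$. Otherwise there are $b_i>a_i\to\infty$ and $\omega_i\in\Omega$ with
\[
V(\omega_i)+Q_{a_i,b_i}(\omega_i)+U(\omega_i)\ge C,
\]
and we may assume that $\omega_i\to\omega=(x,x^*)$. By Lemma~\ref{l:Sj}(a),
\[
|Q_{a_i,b_i}(\omega_i)-Q_{a_i,b_i}(\omega_i-\omega)|\le2\|(T_{b_i}-T_{a_i})x\|+\|(T_{b_i}-T_{a_i})^*x^*\|\to0.
\]
Then \eqref{eq:bellman} gives $V(\omega)+U(\omega)\ge C$, a contradiction.

Now choose $l_1<l_2<\dots$ as follows. Let $\mathcal V_k$ be the finite set of all sums $Q_{a_1,b_1}+\dots+Q_{a_N,b_N}$, where $N\ge0$ and $a_1<b_1<a_2<\dots<b_N$ belong to $\{l_1,\dots,l_k\}$. If all its members are admissible, take $l_{k+1}\ge n(V)$ for all $V\in\mathcal V_k$. Each new member of $\mathcal V_{k+1}$ has the form $V+Q_{l_i,l_{k+1}}$ with $i\le k$ and $V\in\mathcal V_{i-1}$, so it is admissible and the construction continues. Consequently, $\|\sum_i(T_{b_i}-T_{a_i})\|\le C$ for all such indices. Splitting a finite set into its even and odd elements, we see that $(T_{l_{k+1}}-T_{l_k})$ has subsums bounded by $2C$. We pass to this subsequence.

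\emph{Step 2: Passage to the semigroup.} Set
\[
R_k=T_{2k}-e^{-t_{2k}A}\qquad\text{and}\qquad\Delta_k=T_{2k+1}-T_{2k-1}.
\]
By Step 1, $(\Delta_k)$ has bounded subsums. Fix a sector whose angle lies strictly between the angle of $\Rsec$-sectoriality of $A$ and $\pi/2$. On this sector $|\psi(z)|\lesssim\min\{1,|z|^{-1}\}$ and $|1-\psi(z)|\lesssim\min\{1,|z|\}$. By Lemma~\ref{l:Sj}(c) we can therefore write $R_k=\phi_k(t_{2k}A)$ and $\Delta_k=\delta_k(t_{2k}A)$, where, uniformly in $k$,
\[
|\phi_k(z)|\lesssim\min\{|z|,|z|^{-1}\},\quad|\delta_k(z)|\lesssim1,\quad|1-\delta_k(z)|\lesssim4^{-k}\big(|z|^{1/2}+|z|^{-1/2}\big).
\]
The Dunford integral for $\phi_k(1-\delta_k^2)$ gives $\|R_k-\Delta_kR_k\Delta_k\|\lesssim4^{-k}$. The Dunford integral for $\phi_k$ shows that all $R_k$ lie in a fixed multiple of the closed absolutely convex hull of an $\Rsec$-bounded set of operators $z(z-A)^{-1}$. So $\{R_k\}$ is $\Rsec$-bounded, and for finite $J$
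\[
\Big|\sum_{k\in J}\langle R_k\Delta_kx,\Delta_k^*x^*\rangle\Big|\le\Big\|\sum_{k\in J}r_kR_k\Delta_kx\Big\|_{L^2}\Big\|\sum_{k\in J}r_k\Delta_k^*x^*\Big\|_{L^2}\lesssim\|x\|\|x^*\|.
\]
Thus $(R_k)$ has bounded subsums, and the same is true for
\[
D_k=e^{-t_{2k+2}A}-e^{-t_{2k}A}=T_{2k+2}-T_{2k}-R_{k+1}+R_k,\qquad k\ge1.
\]
Put $D_0=e^{-t_2A}$. For $x\in\Do(A)$ the series $\sum_{k\ge0}D_kx$ converges absolutely to $x$. By density it converges unconditionally to $x$ for all $x\in X$. This is \eqref{eq:LP} for the subsequence $(t_{2k})$.

\emph{Step 3: The embedding.} Let $\iota\colon X\to C[0,1]$ be an isometric embedding. The $D_k$ are compact, so there are finite rank operators $F_k\colon X\to C[0,1]$ with $\sum_k\|\iota D_k-F_k\|\le1/2$. Consider the space of all sequences $(z_k)$ with $z_k\in F_kX$ for which $\sum_kz_k$ converges unconditionally, normed by $\sup_{|\alpha_k|\le1}\|\sum_k\alpha_kz_k\|$. The map $x\mapsto(F_kx)$ embeds $X$ isomorphically into this space. The latter has an unconditional finite-dimensional decomposition, and therefore it embeds into a space with an unconditional basis by \cite[Theorem 1.g.5]{LT1}.
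\end{proof}

\section{A uniformly convex lattice without maximal regularity}\label{sec:lattice}

The next result shows that Stein's inequality cannot be dropped from Theorem~\ref{t:main}(2). The space is constructed in Subsection~\ref{ss:construction}, and the proof is completed in Subsection~\ref{ss:prooflattice}.

\begin{theorem}[Failure of maximal regularity for all unbounded operators]\label{t:lattice}
For each $\varepsilon>0$ there is an infinite-dimensional uniformly convex Banach space $X$ with an unconditional basis, of type $2$ and cotype $2+\varepsilon$, with the following property. If an operator on a subspace of $X$ has maximal $L^p$-regularity for some $p\in[1,\infty)$, then it is bounded.
\end{theorem}

\begin{remark}[$\Rsec$-sectorial operators on $X$]
Since $X$ is a lattice of finite cotype, Rademacher sums are comparable to square functions \cite[Theorem 1.d.6]{LT2}. So bounded families of diagonal operators are $\Rsec$-bounded. Hence every diagonal operator with positive entries is $\Rsec$-sectorial of angle $0$, and it has a bounded $H^\infty$-calculus of angle $0$. It has maximal regularity only if its entries are bounded.
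\end{remark}

\subsection{The construction}\label{ss:construction}
A (semi)norm on $\C^m$ or on the space $c_{00}$ of finitely supported sequences is a \emph{lattice (semi)norm} if it is an increasing function of the moduli of the coordinates. We call it \emph{$\rho$-concave} if
\[
\Big(\sum_i\|x_i\|^\rho\Big)^{1/\rho}\le\Big\|\Big(\sum_i|x_i|^\rho\Big)^{1/\rho}\Big\|
\]
for all finite families. It has a \emph{lower $\rho$-estimate} if this holds for disjointly supported families. In both notions the constant is one. A $\rho$-concave norm is $q$-concave for all $q\ge\rho$, see \cite[Proposition 1.d.5]{LT2}. Sums of $\rho$-concave norms are $\rho$-concave, and so is $x\mapsto\|(t_l(x))_l\|_F$ if the norm of $F$ and the lattice seminorms $t_l$ are $\rho$-concave. We write $\|\cdot\|_\rho$ for the $\ell^\rho$-norm and $Gx$ for the restriction of $x$ to $G\subseteq\N$.

The building blocks are the spaces $E_0(a,b)=\C$ and $E_{d+1}(a,b)=\ell^a_2(\ell^b_2(E_d(a,b)))$.

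\begin{proposition}[Qiu {\cite[Section 3]{Qiu}}]\label{p:qiu}
Let $1\le a<b<\infty$. There is a $c>1$ such that for each $d$ there are an enumeration $e_1,\dots,e_m$ of the canonical basis of $E_d(a,b)$, an $R\in\N$ and dyadic functions $\varphi_l$ with
\[
\Big\|\sum_{l=1}^m\varphi_le_l\Big\|_{L^\infty}\le1\qquad\text{and}\qquad\Big\|\sum_{l=1}^m(\E_{Rl}\varphi_l)e_l\Big\|_{L^1}\ge c^d.
\]
\end{proposition}

In \cite{Qiu} this is stated for a general filtration. The filtration built in the proof given there is generated by increasing sets of finitely many independent signs, so it takes the above form after renaming the signs.

Fix $q>1$ with $2q<2+\varepsilon$, and set $n_0=1$. For $k=1,2,\dots$ we make the following choices in the order given.
\begin{enumerate}[{\rm(i)}]
\item Choose $\rho_k\in(1,q]$ with $n_{k-1}^{1/\rho_k'}\le2$.
\item Choose $d$ so large that $c^d\ge k$ in Proposition~\ref{p:qiu} for $(a,b)=(2,2\rho_k)$. Let $F_k=E_d(1,\rho_k)$, with its basis enumerated as in that proposition, and let $m_k=\dim F_k$. The norm of $F_k$ is $\rho_k$-concave.
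\item Choose weights $w_{k,l}>0$ and integers $N_{k,l}$ for $l\le m_k$, and set
\[
\theta_k=\sum_lw_{k,l},\qquad n_k=\sum_lN_{k,l}.
\]
We require $\theta_k\le2^{-k-3}/n_{k-1}$ and $n_k>n_{k-1}$. Moreover, omitting the index $k$ and setting $\delta=1/(60m^2)$, we require for all $l$ and all $h<l$ that
\begin{equation}\label{eq:param}
w_lN_l^{1/\rho'}\ge1,\qquad\frac{w_l}{w_h}\le\delta,\qquad\frac{w_h}{w_l}\Big(\Big(\frac{N_h}{N_l}\Big)^{1/\rho'}+\theta\Big)\le\delta.
\end{equation}
\end{enumerate}
To satisfy (iii), first take $w_l=\eta\delta^l$ with $\eta>0$ small, and then let the $N_l$ increase rapidly. Note that $\rho_k\to1$, $N_{k,1}\to\infty$, and
\begin{equation}\label{eq:theta}
\sum_{j\ge1}\theta_j\le\frac18,\qquad\sum_{j>k}\theta_j\le\frac1{n_k}.
\end{equation}

A \emph{$\nu$-row} is a list of at most $\nu$ successive finite subsets $G_1<G_2<\dots$ of $\N$. For a lattice norm on $c_{00}$ set
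\[
\|x\|_{[\nu]}=\sup\Big(\sum_\mu\Big(\sum_s\|G_{\mu,s}x\|\Big)^q\Big)^{1/q},
\]
where the supremum runs over all finite collections of $\nu$-rows $(G_{\mu,s})_s$ whose unions $G_\mu=\bigcup_sG_{\mu,s}$ are pairwise disjoint. This is a lattice norm with a lower $q$-estimate. It increases with $\nu$ and dominates $\|x\|$. We define a lattice norm on $c_{00}$ by the implicit equation
\begin{equation}\label{eq:norm}
\|x\|=\Big(\|x\|_q^q+\sum_{k\ge1}|x|_k^q\Big)^{1/q},\qquad|x|_k=\big\|\big(w_{k,l}\|x\|_{[N_{k,l}]}\big)_{l\le m_k}\big\|_{F_k}.
\end{equation}
To obtain a solution, iterate the right-hand side starting from $\|\cdot\|_q$. The iterates increase, and by \eqref{eq:theta} they stay below $2\|\cdot\|_1$. Their limit solves \eqref{eq:norm} by monotone convergence. From now on $\|\cdot\|$ denotes this norm. Since $F_k$ is $q$-concave, each $|\cdot|_k$ has a lower $q$-estimate, and hence so does $\|\cdot\|$. Furthermore,
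\begin{equation}\label{eq:crude}
|x|_k\le\theta_k\|x\|_{[n_k]}\le2\theta_k\|x\|_1.
\end{equation}

The main property of this norm is the following.

\begin{proposition}[Copies of $F_k$ in all block sequences]\label{p:copies}
For each $k$, every block sequence of the unit vector basis of $c_{00}$ has blocks $y_1<\dots<y_{m_k}$ such that
\[
\|a\|_{F_k}\le\Big\|\sum_la_ly_l\Big\|\le160\|a\|_{F_k}\qquad\text{for all }a\in\C^{m_k}.
\]
\end{proposition}

\subsection{Proofs of Proposition~\ref{p:copies} and Theorem~\ref{t:lattice}}\label{ss:prooflattice}

\begin{lemma}\label{l:average}
For each $\nu\in\N$, every block sequence in $c_{00}$ has a block $x$ with $\|x\|=1$ and $\|x\|_{[\nu]}\le4$.
\end{lemma}

\begin{proof}
Fix an integer $L\ge2$ with $\nu L^{1/q}\le L$. We claim that there are blocks $z_1<\dots<z_L$ of norm at most one whose sum $z$ satisfies $\|z\|>L/2$. Otherwise, by induction, every sum of $L^s$ successive normalized blocks has norm at most $(L/2)^s$. Then every sum of $N$ such blocks has norm at most $LN^{1-\log2/\log L}$. But for $N=N_{k,1}$ its norm is at least $w_{k,1}N\ge N^{1/\rho_k}$ by \eqref{eq:norm} and \eqref{eq:param}. This is a contradiction for large $k$.

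Let $(G_s)$ be a $\nu$-row with union $G$, and let $c_t$ be the number of $s$ with $G_sz_t\ne0$. Both the $G_s$ and the $z_t$ are successive, so $\sum_t(c_t-1)^+\le\nu$. Hence
\[
\sum_s\|G_sz\|\le\sum_tc_t\|Gz_t\|\le\sum_t\|Gz_t\|+\nu\Big(\sum_t\|Gz_t\|^q\Big)^{1/q}.
\]
Take the $\ell^q$-sum over rows with disjoint unions. Minkowski's inequality and the lower $q$-estimate give $\|z\|_{[\nu]}\le L+\nu L^{1/q}\le2L$. So $x=z/\|z\|$ is as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:copies}]
Fix $k$, and write $n,\rho,\theta,m,F,w_l,N_l$ for the corresponding parameters. By Lemma~\ref{l:average} and \eqref{eq:crude}, we can choose inductively normalized blocks $x_1<\dots<x_n$ of the given sequence and integers $k=J_1<\dots<J_{n+1}$ such that, with $\nu_i=n_{J_i}\ge n$,
\begin{equation}\label{eq:RIS}
\|x_i\|_{[\nu_i]}\le4,\qquad\sum_{j>J_{i+1}}|v|_j\le\frac{\|v\|}{n}\quad\text{whenever }\supp v\subseteq\supp x_i.
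\end{equation}
Let $Z$ be the space of vectors supported in $\bigcup_i\supp x_i$. For $u\in Z$ let $u_i$ be its restriction to $\supp x_i$, and set
\[
b(u)=\big(\|u_i\|_{[\nu_i]}\big)_{i\le n}\in\R^n.
\]
The triangle inequality and the lower $q$-estimates give, for disjoint sets $G_\mu$,
\begin{equation}\label{eq:b}
\|u\|_{[n]}\le\|b(u)\|_1\qquad\text{and}\qquad\Big(\sum_\mu b(G_\mu u)^q\Big)^{1/q}\le b(u),
\end{equation}
where the second inequality holds coordinatewise. Below, $\Psi$ always denotes a $\rho$-concave lattice norm on $\R^n$ with $\Psi\ge\|\cdot\|_\rho$.

\emph{Step 1: The terms $j>k$ in \eqref{eq:norm}.} We show that for $u\in Z$
\begin{equation}\label{eq:high}
\|u\|\le4\|b(u)\|_\rho+|u|_k+\sum_{j<k}\theta_j\|u\|_{[n_j]}.
\end{equation}
Write $b=b(u)$. For $j>k$ use $|u|_j\le\sum_i|u_i|_j$, and divide the pairs $(i,j)$ into three groups. If $j\le J_i$, then $|u_i|_j\le\theta_jb_i$, and by \eqref{eq:theta} these terms add up to at most $\|b\|_1/n$. The terms with $j>J_{i+1}$ add up to at most $\|b\|_1/n$ by \eqref{eq:RIS}. Finally, for each $j$ there is at most one $i$ with $J_i<j\le J_{i+1}$, and the $\ell^q$-norm of these terms is at most $(\sum_i\|u_i\|^q)^{1/q}\le\|b\|_q$. Thus $(\sum_{j>k}|u|_j^q)^{1/q}\le3\|b\|_\rho$. Together with $\|u\|_q\le\|b\|_\rho$ and \eqref{eq:crude} this proves \eqref{eq:high}.

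\emph{Step 2: If $\gamma\ge0$ and $\|u\|\le\Psi(b(u))+\gamma\|b(u)\|_1$ on $Z$, then}
\begin{equation}\label{eq:rows}
\|u\|_{[\nu]}\le3\nu^{1/\rho'}\Psi(b(u))+2\gamma\|b(u)\|_1\qquad\text{for all }u\in Z\text{ and }\nu\le n.
\end{equation}
Let $(G_s)$ be a $\nu$-row with union $G$. Set $b=b(Gu)$ and $I_s=\{i\colon G_su_i\ne0\}$. For fixed $i$, the sum of $\|G_su\|$ over all $s$ with $I_s=\{i\}$ is at most $\|Gu_i\|_{[\nu]}\le b_i$. At most $\nu$ indices $i$ occur in this way, so these $s$ contribute at most $\nu^{1/\rho'}\|b\|_\rho$.

Now list the sets $I_s$ with at least two elements in their natural order. Those in even positions are pairwise disjoint, and so are those in odd positions. Moreover, $b(G_su)\le\one_{I_s}b$. By the assumption, H\"older's inequality and $\rho$-concavity, these $s$ contribute at most $2\nu^{1/\rho'}\Psi(b)+2\gamma\|b\|_1$. Altogether,
\[
\sum_s\|G_su\|\le3\nu^{1/\rho'}\Psi(b(Gu))+2\gamma\|b(Gu)\|_1.
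\]
The right-hand side is a $q$-concave norm of $b(Gu)$. Taking the $\ell^q$-sum over rows and using \eqref{eq:b}, we obtain \eqref{eq:rows}.

\emph{Step 3: If $|u|_k\le\Psi(b(u))$ on $Z$, then $\|u\|\le20\Psi(b(u))$ on $Z$.}
Let $\Lambda$ be the least number in $[1,\infty)$ with $\|u\|\le\Lambda\Psi(b(u))$ on $Z$. It exists by \eqref{eq:b}. For $j<k$, Step 2 and (i) give $\|u\|_{[n_j]}\le6\Lambda\Psi(b(u))$. Inserting this into \eqref{eq:high} and using \eqref{eq:theta}, we find $\Lambda\le5+\frac34\Lambda$, that is, $\Lambda\le20$.

\emph{Step 4: The term $j=k$.} By \eqref{eq:crude} and \eqref{eq:b}, Step 3 applies to $\Psi=\|\cdot\|_\rho+\theta\|\cdot\|_1$. Then Step 2, with $\Psi=20\|\cdot\|_\rho$ and $\gamma=20\theta$, yields
\begin{equation}\label{eq:first}
\|u\|_{[\nu]}\le60\big(\nu^{1/\rho'}\|b(u)\|_\rho+\theta\|b(u)\|_1\big)\qquad\text{for }u\in Z\text{ and }\nu\le n.
\end{equation}
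Divide $\{1,\dots,n\}$ into successive intervals $H_1,\dots,H_m$ of lengths $N_1,\dots,N_m$, and set
\[
t_l(b)=w_lN_l^{1/\rho'}\|\one_{H_l}b\|_\rho\ \ge\ w_l\|\one_{H_l}b\|_1.
\]
For $u\in Z$ write $u^l=\sum_{i\in H_l}u_i$ and $t_l=t_l(b(u))$. Using \eqref{eq:b} for $h\ge l$ and \eqref{eq:first} for $h<l$, we get
\[
w_h\|u^l\|_{[N_h]}\le
\begin{cases}
\dfrac{w_h}{w_l}\,t_l&\text{if }h\ge l,\\[3mm]
60\,\dfrac{w_h}{w_l}\Big(\Big(\dfrac{N_h}{N_l}\Big)^{1/\rho'}+\theta\Big)t_l&\text{if }h<l.
\end{cases}
\]
By \eqref{eq:param} this is at most $m^{-2}t_l$ for $h\ne l$. Hence $w_h\|u\|_{[N_h]}\le t_h+m^{-1}\max_lt_l$, and therefore
\[
|u|_k\le\Psi(b(u)),\qquad\text{where now}\quad\Psi(b)=2\|(t_l(b))_l\|_F.
\]
This norm is $\rho$-concave. It dominates $\|\cdot\|_\rho$, because $\|\cdot\|_F\ge\|\cdot\|_\rho$ and $w_lN_l^{1/\rho'}\ge1$. A second application of Step 3 gives $\|u\|\le40\|(t_l)_l\|_F$.

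Finally, set $y_l=(w_lN_l)^{-1}\sum_{i\in H_l}x_i$ and $u=\sum_la_ly_l$. By \eqref{eq:RIS} we have $t_l\le4|a_l|$, which proves the upper estimate. The supports of the $x_i$ with $i\in H_l$ form an $N_l$-row. So $w_l\|u\|_{[N_l]}\ge|a_l|$, and $\|u\|\ge|u|_k\ge\|a\|_F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lattice}]
Let $X$ be the completion of $c_{00}$ for the norm $\|x\|_X=\||x|^2\|^{1/2}$. The unit vectors form an unconditional basis. The lattice $X$ is $2$-convex and has a lower $2q$-estimate, so it is $(2+\varepsilon)$-concave by \cite[Theorem 1.f.7]{LT2}. A $2$-convex and $(2+\varepsilon)$-concave lattice has type $2$ and cotype $2+\varepsilon$, and it admits an equivalent uniformly convex norm, see \cite[Section 1.f]{LT2}. The remaining assertion is invariant under renorming, so we keep the norm $\|\cdot\|_X$.

Suppose that an unbounded operator on a subspace of $X$ has maximal $L^p$-regularity. By Theorem~\ref{t:main}, $X$ contains a basic sequence satisfying \eqref{eq:S}. By the gliding hump argument, one of its block sequences is equivalent to a block sequence $(z_j)$ of the unit vector basis. By Lemma~\ref{l:blocks}, $(z_j)$ satisfies \eqref{eq:S}, say with constant $C$.

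Fix $k$, and let $d$, $R$ and $\varphi_l$ be the data from Proposition~\ref{p:qiu} which were used in (ii). Apply Proposition~\ref{p:copies} to the block sequence $(|z_{Rj}|^2)_j$. This gives blocks $y_l=\sum_jc_{l,j}|z_{Rj}|^2$, and we may assume that $c_{l,j}\ge0$. Then $\tilde y_l=\sum_jc_{l,j}^{1/2}z_{Rj}$ satisfies $|\tilde y_l|^2=y_l$. Since $\|(|a_l|^2)_l\|_{F_k}^{1/2}=\|a\|_{E_d(2,2\rho_k)}$, it follows that
\[
\|a\|_{E_d(2,2\rho_k)}\le\Big\|\sum_la_l\tilde y_l\Big\|_X\le13\|a\|_{E_d(2,2\rho_k)}.
\]
Proposition~\ref{p:qiu} and Lemma~\ref{l:blocks} now give
\[
k\le\Big\|\sum_l(\E_{Rl}\varphi_l)\tilde y_l\Big\|_{L^p}\le C\Big\|\sum_l\varphi_l\tilde y_l\Big\|_{L^p}\le13C.
\]
As $k$ was arbitrary, this is a contradiction.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Hereditarily indecomposable spaces}
A Banach space is \emph{hereditarily indecomposable} if none of its subspaces is the topological direct sum of two infinite-dimensional subspaces. Such a space contains no unconditional basic sequence, and Theorem~\ref{t:main} gives the following.

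\begin{corollary}
On a hereditarily indecomposable space, every operator with maximal $L^p$-regularity for some $p\in[1,\infty)$ is bounded.
\end{corollary}

This applies to the reflexive space of Gowers and Maurey \cite{GM} and to the uniformly convex space of Ferenczi \cite{Fer}. Both have a Schauder basis, so both carry unbounded generators of analytic semigroups.

\subsection{Operators with compact resolvent}
A compact resolvent maps weakly null sequences to norm null sequences. So Proposition~\ref{p:subseq} has the following consequence, in which reflexivity is not needed.

\begin{corollary}
Suppose that $X$ carries an operator with compact resolvent and maximal $L^p$-regularity. Then every normalized weakly null sequence in $X$ has an unconditional subsequence. In particular, $X$ contains no isomorphic copy of $L^1(0,1)$.
\end{corollary}

The last assertion uses the theorem of Johnson, Maurey and Schechtman \cite{JMS} that $L^1(0,1)$ contains a normalized weakly null sequence without unconditional subsequences. For $X=L^1(0,1)$ and $X=C[0,1]$ the absence of such operators follows already from \cite{HKK}. The corollary extends this to every space containing one of them, whether complemented or not.

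\subsection{The endpoints $p=1$ and $p=\infty$}
The proof of (1)$\Rightarrow$(2) in Theorem~\ref{t:main} does not use that $p$ is finite. Let $(x_j)$ be a normalized unconditional basic sequence satisfying \eqref{eq:S}.

If $p=\infty$, take the disjointly supported functions $\varphi_j=\one_{[2^{-j-1},2^{-j})}$. Then $\E_j\varphi_j=\frac12\one_{[0,2^{-j})}$, and therefore $\|\sum_{j\le n}x_j\|\le2C$ for all $n$. So $(x_j)$ is equivalent to the basis of $c_0$.

If $p=1$, take $\varphi_j=2^na_j\one_{[0,2^{-n})}$ for $j\le n$. Then $\E_j\varphi_j=2^ja_j$ on $[2^{-j-1},2^{-j})$, and therefore $\sum_{j\le n}|a_j|\lesssim\|\sum_{j\le n}a_jx_j\|$. So $(x_j)$ is equivalent to the basis of $\ell^1$.

Thus the copies of $c_0$ and $\ell^1$ in the endpoint theorems \cite{Bai,GD} arise from the same condition as the sequences for $1<p<\infty$. This argument does not give the complementation of $\ell^1$ proved in \cite{GD}.

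\end{document}
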